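\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\eoe{\unskip\ \hglue0mm\hfill$\diamond$\smallskip\goodbreak}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\Uone}{\mathrm{U}(1)}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\cxi}{\mathsf{i}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{t:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Equivariant gerbes via the exponential map]{Equivariant gerbes on compact simple Lie groups via the exponential map}
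\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Krepski's theorem that a bundle gerbe on a compact simple Lie group has a strongly conjugation-equivariant extension exactly when the basic level divides its level. Necessity follows from Stokes' theorem. For sufficiency, we present the gerbe on a convex space and lift the action by Kostant's formula for line bundles. The argument is finite dimensional and is the same for all groups and all classes, torsion included.
\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Murray's bundle gerbes \cite{murray} realize integral cohomology classes of degree three by line bundles on fibre products. On a compact, simply connected, simple Lie group $G$, Meinrenken \cite{meinrenken-basic} realized the generator of $H^3(G;\ZZ)\cong\ZZ$ by a finite dimensional bundle gerbe that is strongly equivariant under conjugation. Gaw\c{e}dzki and Reis \cite{gawedzki-reis} then constructed gerbes on the quotients $K=G/Z$ by central subgroups. On these quotients equivariance is obstructed, and Krepski \cite{krepski} determined the obstruction.

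Two integers enter his result. The \emph{level} of a bundle gerbe on $K$ is the pullback of its Dixmier-Douady class to $H^3(G;\ZZ)\cong\ZZ$. The \emph{basic level} $\ell_b$ is the least positive integer such that $\ell_b$ times the basic inner product is integer valued on the integral lattice $\Lambda$ of $K$.

\begin{maintheorem}[Krepski]
A bundle gerbe of level $\ell$ on $K=G/Z$ has an equivariant extension for the conjugation action of $K$ if and only if $\ell_b$ divides $\ell$.
\end{maintheorem}

Both halves of the proof in \cite{krepski} depend on the classification of simple groups. Necessity uses a case by case check of coproducts in mod $p$ cohomology. It also uses the order of a class pulled back by the commutator map, found in \cite{krepski-preq} and again in \cite{meinrenken-verlinde}. Sufficiency uses the constructions of Meinrenken and Gaw\c{e}dzki-Reis, a further descent, and a separate gerbe for the torsion class of $\PO(4n)$.

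The other closely related work is that of Gaw\c{e}dzki, Suszek and Waldorf \cite{gsw} on gauge anomalies. They treat \emph{weak} equivariance, where the group acts by stable isomorphisms, through three successive obstructions. The first is a flat gerbe, which they compute by the K\"unneth theorem and evaluation on tori. This yields the phases $e^{-2\pi\cxi\ell\langle\xi,\zeta\rangle}$, with $\xi,\zeta$ lattice vectors (see also \cite[Section 2]{fgt}). Our proof of necessity is an elementary, chain-level version of their evaluation on tori.

The main contribution of this paper is the proof of sufficiency. The map
\[
(u,v)\longmapsto \exp u\,\exp v \qquad (u,v\in\g,\ v \text{ small})
\]
is an equivariant surjective submersion onto $K$ from a \emph{convex} set $Y$. Every gerbe on $K$ can therefore be presented by a line bundle $L\to Y\times_K Y$. The Poincar\'e lemma on $Y$ supplies a moment map for $L$, and Kostant's formula turns it into an action of $G$ that respects the gerbe multiplication. The subgroup $Z$ acts by the phases above, so it acts trivially when $\ell_b$ divides $\ell$.

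Thus the only lifting problem to solve is one for a line bundle, and the result is strongly equivariant from the start. We need no classification, alcove geometry, equivariant cohomology, higher coherence data or loop groups. The extension also comes with an invariant connection and curving, which \cite{krepski} does not provide.

Several ingredients have precedents. The space $Y$ is a finite dimensional substitute for the path space used in \cite{murray,bxz} (see also \cite{ni-qi}). Mickelsson \cite{mickelsson} describes gerbes on $G$ through the groupoid of the exponential map, and an invariant primitive of the Cartan form pulled back to $\g$ appears in \cite{amm}. Moment maps for equivariant bundle gerbes occur in \cite{meinrenken-basic,gomi}, and infinitesimal analogues of Kostant's formula for gerbes in \cite{krepski-vaughan}. For line bundles, it is classical to lift the action of the universal cover and then examine the kernel of the covering.

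Sections \ref{s:prelim} and \ref{s:bgerbes} review standard facts on Lie groups and bundle gerbes. Section \ref{s:obs} proves necessity, and Section \ref{s:construction} proves sufficiency.

\section{Preliminaries and notation} \label{s:prelim}

This section fixes conventions and recalls two classical tools, the Cartan 3-form and Kostant's formula.

\subsection{The integral lattice} \label{ss:lattice}

Throughout, $G$ is a compact, simply connected, simple Lie group with Lie algebra $\g$, the subgroup $Z\subset G$ is central, and $K=G/Z$. Both $G$ and $K$ act on $K$ by conjugation. We write $\exp:\g\to K$ and $\exp_G:\g\to G$ for the exponential maps.

Fix a maximal torus $T\subset K$ with Lie algebra $\mathfrak t$, and let $\Lambda=\{\zeta\in\mathfrak t : \exp\zeta=1\}$. The centre of $G$ lies in every maximal torus, so $\exp_G(\Lambda)=Z$. Equivalently, every element of $\pi_1(K)\cong Z$ is represented by one of the loops
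\[
\gamma_\zeta(t)=\exp(t\zeta) \qquad (0\le t\le 1,\ \zeta\in\Lambda).
\]

The basic inner product $\langle-,-\rangle$ is the invariant inner product on $\g$ for which short coroots, regarded as elements of $\ker(\exp_G|_{\mathfrak t})$, have squared length $2$. By the definition of the basic level \cite{toledano}, an integer $\ell$ is a multiple of $\ell_b$ exactly when
\begin{equation} \label{eq:integral}
\ell\langle\xi,\zeta\rangle\in\ZZ \quad\text{for all } \xi,\zeta\in\Lambda.
\end{equation}

\subsection{The Cartan 3-form} \label{ss:cartan}

For a $G$-manifold $N$ and $\xi\in\g$, let $\xi_N$ be the vector field whose flow is the action of $\exp_G(t\xi)$. A family of forms $\alpha_\xi$ on $N$ is called \emph{equivariant} if it is linear in $\xi$ and $g^*\alpha_{\Ad_g\xi}=\alpha_\xi$ for all $g\in G$.

Using the Maurer-Cartan forms $\theta^L,\theta^R$ of $K$, put
\[
\eta=\tfrac1{12}\langle\theta^L,[\theta^L,\theta^L]\rangle=\tfrac1{12}\langle\theta^R,[\theta^R,\theta^R]\rangle,
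\qquad
\beta_\xi=\tfrac12\langle\theta^L+\theta^R,\xi\rangle.
\]
The form $\eta$ is closed and bi-invariant, the family $\beta_\xi$ is equivariant, and
\begin{equation} \label{eq:cartan}
\iota(\xi_K)\eta=d\beta_\xi, \qquad\qquad \int_{\gamma_\zeta}\beta_\xi=\langle\xi,\zeta\rangle.
\end{equation}
Indeed, $\xi_K=\xi^R-\xi^L$ is the difference of the right and left invariant vector fields, and the structure equations give $\iota(\xi^R)\eta=\frac12 d\langle\theta^R,\xi\rangle$ and $\iota(\xi^L)\eta=-\frac12 d\langle\theta^L,\xi\rangle$. The second identity holds because $\gamma_\zeta^*\theta^L=\gamma_\zeta^*\theta^R=\zeta\,dt$.

The pullback of $\eta$ to $G$ represents the generator of $H^3(G;\ZZ)$ \cite[Section 4.4]{pressley-segal}. Pullback along a finite covering is injective in real cohomology. Hence a class of level $\ell$ in $H^3(K;\ZZ)$ has real image $\ell[\eta]$.

\subsection{Kostant's formula} \label{ss:kostant}

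We regard a unitary connection on a Hermitian line bundle $L\to N$ as a real 1-form $A$ on the unit circle bundle, equal to $1$ on the generator of multiplication by $e^{2\pi\cxi t}$. Its curvature is the 2-form $F$ on $N$ that pulls back to $dA$.

\begin{lemma}[Kostant \cite{kostant}] \label{l:kostant}
Suppose $G$ acts on $N$, and let $m_\xi$ be an equivariant family of functions with $dm_\xi=-\iota(\xi_N)F$. Then the action has a unique lift to a unitary action on $L$ whose generators satisfy $A(\xi_L)=m_\xi$. This lift preserves $A$.
\end{lemma}

\begin{proof}
The condition $A(\xi_L)=m_\xi$ determines a $\Uone$-invariant lift $\xi_L$ of $\xi_N$ to the circle bundle. It is complete because $\xi_N$ is complete and the fibres are compact. It preserves $A$ by Cartan's formula. Hence $A([\xi_L,\xi'_L])=\xi_N(m_{\xi'})=-m_{[\xi,\xi']}$, which gives $[\xi_L,\xi'_L]=-[\xi,\xi']_L$. As $G$ is simply connected, this infinitesimal action integrates uniquely, by the Lie-Palais theorem \cite{palais}.
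\end{proof}

We call $m$ the \emph{moment map} of the lift. If $\xi_N$ vanishes at a point $q$, then $\xi_L$ is vertical over $q$, so $\exp_G\xi$ acts on $L_q$ by $e^{2\pi\cxi\,m_\xi(q)}$.

\section{Bundle gerbes and equivariant extensions} \label{s:bgerbes}

Here we state what is needed from the general theory of bundle gerbes. For a surjective submersion $\pi:X\to M$, let $X^{[k]}$ be the $k$-fold fibre product. For a form or function $\alpha$ on $X$, put $\delta\alpha=\pr_2^*\alpha-\pr_1^*\alpha$ on $X^{[2]}$. Then $\delta\circ\pi^*=0$, and
\begin{equation} \label{eq:cocycle}
\pr_{12}^*\,\delta\alpha+\pr_{23}^*\,\delta\alpha=\pr_{13}^*\,\delta\alpha \quad\text{on } X^{[3]}.
\end{equation}

\begin{definition} \label{d:bgerbe}
A \emph{bundle gerbe} $\calG=(X,L,\mu)$ on $M$ is given by a surjective submersion $\pi:X\to M$ and a Hermitian line bundle $L\to X^{[2]}$ with an associative unitary multiplication $\mu:\pr_{12}^*L\otimes\pr_{23}^*L\to\pr_{13}^*L$.
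\end{definition}

For example, a Hermitian line bundle $R\to X$ defines the \emph{trivial} bundle gerbe $\delta R$, with fibres $\Hom(R_x,R_{x'})$ multiplied by composition. Every bundle gerbe has a \emph{Dixmier-Douady class} $\DD(\calG)\in H^3(M;\ZZ)$. We use the following standard facts \cite{murray,murray-stevenson} (see also \cite[Section 2]{meinrenken-basic}).
\begin{enumerate}
\item[(G1)] The class $\DD$ is compatible with isomorphisms, pullbacks, duals and tensor products. It vanishes if and only if the bundle gerbe is isomorphic to some $\delta R$.
\item[(G2)] Every bundle gerbe has a \emph{connection}, that is, a unitary connection on $L$ preserved by $\mu$. Its curvature equals $\delta B$ for some $B\in\Omega^2(X)$, called a \emph{curving}. One has $dB=\pi^*H$, where the closed form $H$ represents the real image of $\DD(\calG)$.
\end{enumerate}

\begin{definition} \label{d:equivariant}
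Let a Lie group act on $M$. A bundle gerbe $(X,L,\mu)$ is \emph{(strongly) equivariant} if it is equipped with lifts of the action to $X$ and then to $L\to X^{[2]}$ for which $\mu$ is equivariant. An \emph{equivariant extension} of $\calG$ is an equivariant bundle gerbe with the same class as $\calG$ in $H^3(M;\ZZ)$.
\end{definition}

These are the definitions used in \cite{krepski}. An extension may use a different submersion, and the following known fact (see e.g.\ \cite{kottke-melrose}) lets us choose a convenient one.

\begin{lemma} \label{l:change}
Let $\calG=(X,P,\nu)$ be a bundle gerbe on $M$, and let $\pi:Y\to M$ be a surjective submersion with $H^3(Y;\ZZ)=0$. Then some bundle gerbe $(Y,L,\mu)$ has class $\DD(\calG)$.
\end{lemma}

\begin{proof}
By (G1), $\pi^*\calG\cong\delta R$ for a line bundle $R\to Y\times_M X$. Thus a unit vector $s\in P_{(x,x')}$ acts as a unitary map $R_{(y,x)}\to R_{(y,x')}$ for every $y$ over the same point of $M$, and $\nu$ corresponds to composition. Put
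\[
L_{(y,y')}=\Hom(R_{(y',x)},R_{(y,x)}).
\]
Conjugation by $s$ identifies the lines obtained from $x$ and from $x'$. These identifications are independent of $s$ and are transitive. Using local sections of $X$, we therefore obtain a smooth Hermitian line bundle $L\to Y^{[2]}$, and composition defines $\mu$.

The actions of $L$ and $P$ on $R$ commute by construction. So the rule $\lambda^{-1}\otimes s\mapsto\lambda^{-1}\circ s$, for unit vectors $\lambda\in L$ and $s\in P$, is an isomorphism of bundle gerbes $L^*\otimes P\cong\delta R$ for the submersion $Y\times_M X\to M$. Now apply (G1).
\end{proof}

\section{The obstruction to an equivariant extension} \label{s:obs}

This section derives the condition on the level by evaluating the Dixmier-Douady class on one 3-cycle in two ways.

\begin{proposition} \label{p:necessary}
If $\calG$ is a $K$-equivariant bundle gerbe of level $\ell$ on $K$, then $\ell\langle\xi,\zeta\rangle\in\ZZ$ for all $\xi,\zeta\in\Lambda$.
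\end{proposition}

\begin{proof}
Let $S^1=\RR/\ZZ$, and define $a,b:S^1\times K\to K$ by
\[
a(t,k)=\exp(t\xi)\,k\,\exp(-t\xi), \qquad b(t,k)=k.
\]
Since $\xi\in\Lambda$, the map $t\mapsto\exp(t\xi)$ is a homomorphism $S^1\to K$. Its action on $\calG$ gives an isomorphism $b^*\calG\cong a^*\calG$. So if $c$ is an integer valued smooth singular cocycle representing $\DD(\calG)$, then $a^*c-b^*c=dh$ for an integer valued cochain $h$.

Let $n=|Z|$. Since $H_1(K;\ZZ)\cong Z$, there is a smooth 2-chain $D$ in $K$ with $\partial D=n\gamma_\zeta$. The product chain $C=S^1\times D$ has boundary $-n\,(S^1\times\gamma_\zeta)$. This boundary lies in $S^1\times T$, where $a=b$. Hence $\Sigma=a_*C-b_*C$ is a cycle, and
\[
c(\Sigma)=h(\partial C)\in n\ZZ.
\]
On the other hand, $\eta$ is invariant, so $a^*\eta-b^*\eta=dt\wedge b^*(\iota(\xi_K)\eta)$. By \eqref{eq:cartan} and Stokes' theorem,
\[
c(\Sigma)=\ell\int_\Sigma\eta=\ell\int_D\iota(\xi_K)\eta=\ell\int_{\partial D}\beta_\xi=n\,\ell\langle\xi,\zeta\rangle.
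\]
Dividing by $n$ finishes the proof.
\end{proof}

In view of \eqref{eq:integral}, we have established necessity in the theorem below. Sufficiency is Proposition \ref{p:sufficient}.

\begin{theorem}[Krepski] \label{t:main}
A bundle gerbe of level $\ell$ on $K=G/Z$ has an equivariant extension for the conjugation action of $K$ if and only if $\ell_b$ divides $\ell$.
\end{theorem}

\begin{remark} \label{r:basic}
A \emph{basic} gerbe on $K$ has the least positive level $\ell_f$ that occurs, so it has an equivariant extension exactly when $\ell_b$ divides $\ell_f$. For example, for $\PO(2r)$ with $r\ge3$, the lattice $\Lambda$ is generated by $\ZZ^r$ and $(\frac12,\dots,\frac12)$. Thus $\ell_b=4$ for odd $r$ and $\ell_b=2$ for even $r$. By \cite{gawedzki-reis}, $\ell_f=1$ if $4$ divides $r$, and $\ell_f=2$ otherwise. The basic gerbes therefore extend exactly when $r\equiv2\pmod 4$, and the entry $\PO(8n+2)$ in Corollary 4.3 of the 2017 preprint of \cite{krepski} should read $\PO(8n+4)$.
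\eoe
\end{remark}

\section{Equivariant bundle gerbes from the exponential map} \label{s:construction}

Fix a bundle gerbe $\calG$ of level $\ell$ on $K$. In this section we present it on a convex space, make it $G$-equivariant, and examine the action of $Z$. Only the last step requires a condition on $\ell$.

\subsection{A presentation on a convex space} \label{ss:convex}

Let $U\subset\g$ be an open ball centred at $0$ on which $\exp$ is a local diffeomorphism, and define
\[
\pi:Y=\g\times U\longrightarrow K, \qquad \pi(u,v)=\exp u\,\exp v.
\]
This map is onto because $\exp$ is onto, and it is a submersion because its derivative in $v$ is invertible. It is equivariant for the adjoint action of $K$ on both factors. We abbreviate the point $(u,0)\in Y$ to $u$. For $\zeta\in\Lambda$, the segment $t\mapsto t\zeta$ in $Y$ covers $\gamma_\zeta$, and its endpoints form a point $(0,\zeta)\in Y^{[2]}$.

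\begin{lemma} \label{l:curving}
There is a bundle gerbe $(Y,L,\mu)$ of class $\DD(\calG)$ with a connection $A$ and a $K$-invariant curving $B$ such that $dB=\ell\,\pi^*\eta$.
\end{lemma}

\begin{proof}
As $Y$ is convex, Lemma \ref{l:change} provides $(Y,L,\mu)$. By (G2), it has a connection $A_0$ and a curving $B_0$. After adding to $B_0$ the pullback of a 2-form on $K$, we may assume $dB_0=\ell\,\pi^*\eta$. Let $B$ be the average of $B_0$ over $K$. Since $\pi^*\eta$ is invariant, $dB=dB_0$, so $B=B_0+d\alpha$ by the Poincar\'e lemma. The connection $A=A_0+\delta\alpha$ has curvature $\delta B$, and $\mu$ preserves it by \eqref{eq:cocycle}.
\end{proof}

\subsection{The action of $G$} \label{ss:G}

Next we apply Kostant's formula to $L\to Y^{[2]}$.

\begin{proposition} \label{p:lift}
The action of $G$ on $Y^{[2]}$ lifts to an action on $L$ preserving $A$ and $\mu$. For $\xi,\zeta\in\Lambda$, the element $\exp_G\xi$ acts on $L_{(0,\zeta)}$ by $e^{-2\pi\cxi\,\ell\langle\xi,\zeta\rangle}$.
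\end{proposition}

\begin{proof}
For $\xi\in\g$, the invariance of $B$ and \eqref{eq:cartan} give $d\,\iota(\xi_Y)B=-\iota(\xi_Y)\,dB=-\ell\,\pi^*d\beta_\xi$. As $Y$ is convex, there is a unique function $\phi_\xi$ on $Y$ with
\begin{equation} \label{eq:phi}
d\phi_\xi=-\iota(\xi_Y)B-\ell\,\pi^*\beta_\xi, \qquad \phi_\xi(0)=0.
\end{equation}
Since $G$ fixes $0$, uniqueness shows that the family $\phi_\xi$ is equivariant. Put $m_\xi=\delta\phi_\xi$. Applying $\delta$ to \eqref{eq:phi} gives $dm_\xi=-\iota(\xi_{Y^{[2]}})\,\delta B$, and $\delta B$ is the curvature of $A$. Lemma \ref{l:kostant} now gives a lift with moment map $m$, preserving $A$.

The induced actions on $\pr_{12}^*L\otimes\pr_{23}^*L$ and $\pr_{13}^*L$ have moment maps $\pr_{12}^*m+\pr_{23}^*m$ and $\pr_{13}^*m$. These are equal by \eqref{eq:cocycle}. Since $\mu$ identifies the two connections, the uniqueness in Lemma \ref{l:kostant} shows that it identifies the two actions.

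Finally, let $\xi,\zeta\in\Lambda$. Because $[\xi,\zeta]=0$, the vector field $\xi_Y$ vanishes along the segment $t\mapsto t\zeta$. Integrating \eqref{eq:phi} over this segment, we find
\[
m_\xi(0,\zeta)=\phi_\xi(\zeta)=-\ell\int_{\gamma_\zeta}\beta_\xi=-\ell\langle\xi,\zeta\rangle.
\]
As $\xi_{Y^{[2]}}$ vanishes at $(0,\zeta)$, the last assertion follows.
\end{proof}

\subsection{Descent to $G/Z$} \label{ss:descent}

It remains to see that the fibres $L_{(0,\zeta)}$ control the action of $Z$ on all of $L$.

\begin{proposition} \label{p:sufficient}
If $\ell_b$ divides $\ell$, then $Z$ acts trivially on $L$. Consequently $(Y,L,\mu)$ is a $K$-equivariant extension of $\calG$, with invariant connection $A$ and invariant curving $B$.
\end{proposition}

\begin{proof}
Let $z\in Z$, and write $z=\exp_G\xi$ with $\xi\in\Lambda$. Since $z$ acts trivially on $Y$ and preserves $A$, it acts on $L$ by a locally constant function $\chi:Y^{[2]}\to\Uone$. Since $z$ preserves $\mu$,
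\[
\chi(y,y')\,\chi(y',y'')=\chi(y,y'').
\]
Therefore
\[
E=(Y\times\Uone)/\!\sim, \qquad (y,w)\sim(y',\chi(y,y')\,w),
\]
is a flat principal $\Uone$-bundle on $K$: local sections of $\pi$ trivialize it, with locally constant transition functions.

For $\zeta\in\Lambda$, the path $t\mapsto[t\zeta,1]$ is a horizontal lift of $\gamma_\zeta$. It is closed, because $\chi(0,\zeta)=1$ by Proposition \ref{p:lift} and \eqref{eq:integral}. The loops $\gamma_\zeta$ represent all of $\pi_1(K)$, so $E$ has trivial holonomy. In a flat trivialization $E\cong K\times\Uone$, we then have $[y,1]=(\pi(y),f(y))$ with $f:Y\to\Uone$ locally constant, and $f(y)=\chi(y,y')f(y')$. But $Y$ is connected, so $f$ is constant and $\chi=1$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\begin{remark} \label{r:torsion}
Lemma \ref{l:change} preserves the integral class of $\calG$, and the later steps do not alter $(Y,L,\mu)$. This is why the torsion in $H^3(\PO(4n);\ZZ)$ needs no separate treatment. Since the theorem starts from a given gerbe, we also never need to know which levels occur on $K$. The construction in \cite{krepski} does give something that ours does not, namely formulas for the line bundle in terms of root data.
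\eoe
\end{remark}

\begin{remark} \label{r:other}
For any central subgroup $Z'\subset G$, the group $G/Z'$ acts on $K$ by conjugation. Let $\Lambda'\subset\mathfrak t$ be its integral lattice. The proofs of Propositions \ref{p:necessary}, \ref{p:lift} and \ref{p:sufficient} apply unchanged with $\xi\in\Lambda'$ and $\zeta\in\Lambda$. They show that a bundle gerbe of level $\ell$ on $K$ has a $G/Z'$-equivariant extension if and only if $\ell\langle\Lambda',\Lambda\rangle\subset\ZZ$. When $Z'$ is the whole centre, this is the no-anomaly condition of \cite{gsw,fgt}.
\eoe
\end{remark}

\end{document}
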